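\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[1]{\bigskip\noindent{\bf {\em #1}}}
\newcommand{\finish}{\hfill$\square$}

\begin{document}

\title{(Un)distorted interval diffeomorphisms\\ in all finite regularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} For every real number $s>1$, we construct a $C^s$ diffeomorphism of the closed interval that is undistorted in the group of $C^s$ diffeomorphisms, but distorted in the group of $C^r$ diffeomorphisms for every $1\le r<s$. This settles a question of Navas for the closed interval. No example was known with $r\geq 2$.

\vspace{0.7cm}

Following Gromov \cite{gromov}, an element $f$ of a group is called {\em distorted} if it belongs to a finitely generated subgroup $\Gamma$ whose word-length satisfies
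$$\lim_{n\to\infty}\frac{\|f^n\|_\Gamma}{n}=0,$$
and {\em undistorted} otherwise. For a diffeomorphism of a manifold $M$, we speak of $C^r$-(un)distortion when the ambient group is $\Diff^r_+(M)$. The dependence of this notion on $r$ is the subject of the following problem, raised by Navas in \cite{navas}.

\head{Question.} Let $M$ be a compact manifold and $1\le r<s$ two integers. Can a $C^s$ diffeomorphism of $M$ be $C^r$-distorted without being $C^s$-distorted?

\bigskip

Navas gave a positive answer for $M=[0,1]$ and $r=1$, by means of $C^\infty$ diffeomorphisms that are $C^1$-distorted and $C^2$-undistorted. Dinamarca and Escayola \cite{DE} then replaced $C^1$ by $C^{1+\alpha}$, for every $\alpha<1$. In both works, the obstruction to distortion is the {\em asymptotic variation} $\lim_n \mathrm{var}(\log Df^n)/n$. It is already available in class $C^2$, so it cannot separate two regularities $2\le r<s$.

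Later results pointed towards a negative answer for $r\ge2$. Eynard-Bontemps and Militon \cite{EM} proved that $C^2$-distortion implies $C^\infty$-distortion for smooth compactly supported diffeomorphisms of the line, and for smooth circle diffeomorphisms with a periodic orbit. Eynard-Bontemps and Navas \cite{EN26} obtained a version for the line in finite regularity, with a loss of derivatives. They also showed that the Liouville cocycle, a natural candidate for an obstruction in class $C^3$, detects nothing new, and they left the case $(r,s)=(2,3)$ open. Both papers single out the germs at the endpoints as the difficulty specific to $[0,1]$.

We show that these germs carry a new obstruction in each finite regularity, so that the answer for the closed interval is always positive. The exponents need not be integers: for nonintegral $\rho>1$, class $C^\rho$ means class $C^{\lfloor\rho\rfloor}$ with a $(\rho-\lfloor\rho\rfloor)$-H\"older derivative of order $\lfloor\rho\rfloor$.

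\head{Main Theorem.} For every real number $s>1$, there exists a $C^s$ diffeomorphism $f$ of $[0,1]$ that is $C^r$-distorted for all $1\le r<s$ and $C^s$-undistorted.

\bigskip

The map $f$ is $C^\infty$ away from the origin. Unlike the examples of \cite{DE,navas}, it is only finitely differentiable at that point, and we make no claim for $s=\infty$.

The proof has two independent parts. In \S 1, we give a criterion for a $C^s$ germ to be undistorted. It is algebraic, and rests on the solvability of the group of jets at the origin. In \S 2, we construct a diffeomorphism $f$ that satisfies this criterion, together with a single group $\Gamma\subset\bigcap_{r<s}\Diff^r_+([0,1])$ on six generators in which $f$ is distorted.

The distortion is nearly exponential: for any prescribed sequence $\kappa_n\to\infty$, we can arrange that $\|f^n\|_\Gamma=O(\kappa_n\log n)$. In \S 3, we show that the factor $\kappa_n$ cannot be dropped for these examples. In \S 4, we show that no length function that is bounded near the identity detects the undistortion of $f$. In particular, for every integer $s\geq2$, there are $C^s$-undistorted diffeomorphisms of $[0,1]$ with zero asymptotic variation. This answers \cite[Question 2]{EN24} in the negative in each of these regularities.

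\section{On the germs of $C^s$ distorted diffeomorphisms}

All maps preserve orientation. We fix $s>1$ and write
$$s=m+\alpha,\qquad m\geq 1 \mbox{ an integer},\qquad 0<\alpha\le1.$$
Let $G$ be the group of germs at $0$ of the $C^m$ diffeomorphisms of $[0,1]$ whose $m$-th derivative is $\alpha$-H\"older (Lipschitz if $\alpha=1$). It contains the germ of every $C^s$ diffeomorphism. Since homomorphisms preserve distortion, a $C^s$ diffeomorphism whose germ is undistorted in $G$ is $C^s$-undistorted.

Let $H$ be the group of $m$-jets at $0$ of elements of $G$, let $\pi:G\to H$ be the projection, and let $K$ be its kernel. If $H_l$ denotes the group of jets that agree with the identity up to order $l$, then
$$H\supset H_1\supset\dots\supset H_m=\{1\}$$
is a normal series whose successive quotients are isomorphic to $\R$.

\head{Proposition 1.} {\em Let $f\in K$. Suppose that there is a sequence of positive numbers $p_k\to0$ such that:}

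\smallskip
\noindent (i) {\em the sequence $D^m(f-\id)(p_k)/p_k^{\alpha s}$ is unbounded;}

\smallskip
\noindent (ii) {\em for all $\varepsilon>0$ and $C>1$, and all large enough $k$, the map $f$ is the identity on
$$\{x:\ p_k/C<x<Cp_k,\ \ |x-p_k|>\varepsilon p_k^m\}.$$
Then $f$ is undistorted in $G$.}

\head{Proof.} We successively construct a homomorphism, a cocycle and a length function.

\step{A homomorphism on $K$.} Composition of maps close to the identity is additive to first order, as in Thurston's stability theorem \cite{thurston}. We need the following quantitative form of this fact: for $g_1,g_2\in K$, as $x\to0$,
\begin{equation}\label{additive}
D^m(g_1g_2-\id)(x)=D^m(g_1-\id)(x)+D^m(g_2-\id)(x)+O(x^{\alpha s}).
\end{equation}
To prove it, let $v_i:=g_i-\id$. These functions have zero $m$-jet at the origin, so $D^lv_i(x)=O(x^{s-l})$ for $0\le l\le m$. Since $g_1g_2-\id=v_1\circ g_2+v_2$, we have to compare $D^m(v_1\circ g_2)$ with $D^mv_1$. By Fa\`a di Bruno's formula,
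$$D^m(v_1\circ g_2)=\sum_{P}\big((D^{|P|}v_1)\circ g_2\big)\prod_{B\in P}D^{|B|}g_2,$$
where $P$ runs over the partitions of $\{1,\dots,m\}$. As $D^mv_1$ is $\alpha$-H\"older and $g_2(x)-x=O(x^s)$, the partition into singletons contributes
$$\big(D^mv_1(x)+O(x^{\alpha s})\big)\big(1+O(x^{s-1})\big)^m=D^mv_1(x)+O(x^{\alpha s})+O(x^{s+\alpha-1}).$$
Any other partition has a block $B$ with $|B|\ge2$, and $|P|+|B|\le m+1$. Since $D^{|B|}g_2=D^{|B|}v_2$, it contributes
$$O(x^{s-|P|}\,x^{s-|B|})=O(x^{2s-m-1})=O(x^{s+\alpha-1}).$$
Finally, $s+\alpha-1-\alpha s=(1-\alpha)(s-1)\ge0$. This proves (\ref{additive}).

It follows that
$$\Theta(g):=\big(D^m(g-\id)(p_k)/p_k^{\alpha s}\big)_k$$
defines a homomorphism from $K$ to the vector space of real sequences modulo bounded sequences. By (i), $\Theta(f)\ne0$.

Now let $\gamma\in G\setminus K$. Then $\gamma(x)-x\sim cx^l$ for some $c\ne0$ and $1\le l\le m$. Hence, for suitable $\varepsilon$ and $C$ and all large $k$, the point $\gamma(p_k)$ lies in the open set appearing in (ii). Thus $\gamma^{-1}f\gamma$ is the identity near $p_k$ for all large $k$, and $\Theta(\gamma^{-1}f\gamma)=0$. Composing $\Theta$ with a linear form that takes the value $1$ at $\Theta(f)$, we obtain a homomorphism $\Phi:K\to\R$ such that
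\begin{equation}\label{Phi}
\Phi(f)=1,\qquad \Phi(\gamma^{-1}f\gamma)=0\quad\mbox{for all }\gamma\in G\setminus K.
\end{equation}

\step{A cocycle on $G$.} We use the formula behind the Kaloujnine--Krasner embedding into a wreath product \cite{KK}. Let $V$ be the space of all functions from $H$ to $\R$. It is a left module over the group ring $\Lambda:=\mathbb{Q}[H]$, with $(\eta\cdot v)(\zeta):=v(\zeta\eta)$ for $\eta,\zeta\in H$. Choose a set-theoretic section $\sigma:H\to G$ of $\pi$ with $\sigma(1)=\id$, and define $z:G\to V$ by
$$z(g)(\zeta):=\Phi\big(\sigma(\zeta)\,g\,\sigma(\zeta\pi(g))^{-1}\big).$$
The argument of $\Phi$ lies in $K$. Inserting $\sigma(\zeta\pi(g_1))^{-1}\sigma(\zeta\pi(g_1))$ between $g_1$ and $g_2$, we get
\begin{equation}\label{cocycle}
z(g_1g_2)=z(g_1)+\pi(g_1)\cdot z(g_2).
\end{equation}
By (\ref{Phi}), $z(f)$ is the indicator function of $\{1\}$. Its translates under $H$ are linearly independent, so $\xi\cdot z(f)\ne0$ for every nonzero $\xi\in\Lambda$.

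\step{A length function on each finitely generated subgroup.} Let $\Gamma\subset G$ contain $f$ and be generated by a finite symmetric set $\Sigma$. Let $E\subset V$ be the $\Lambda$-submodule generated by $z(\Sigma)$. By (\ref{cocycle}), it contains $z(\Gamma)$. Since $E$ is finitely generated and $z(f)$ is not a torsion element, the lemma of the Appendix provides a $\Lambda$-linear map $T:E\to\Lambda$ with $T(z(f))\neq0$. For $g\in\Gamma$, let
$$L(g):=|T(z(g))|_1,$$
where $|\cdot|_1$ is the sum of the absolute values of the coefficients. This norm is invariant under left multiplication by $H$, so (\ref{cocycle}) gives $L(g_1g_2)\le L(g_1)+L(g_2)$. On the other hand, $\pi(f)=1$, so $z(f^n)=n\,z(f)$. Therefore,
$$n\,L(f)=L(f^n)\le\|f^n\|_\Gamma\cdot\max_{g\in\Sigma}L(g).$$
As $L(f)>0$, the element $f$ is undistorted in $\Gamma$. \finish

\section{How to obtain distortion below $C^s$}

Our map $f$ will consist of a very sparse sequence of bumps accumulating at the origin. The bump located at $x_k$ will have width about $2^kx_k^s$. This is narrow enough for a $C^r$ diffeomorphism to displace all the bumps when $r<s$, and wide enough for Proposition 1 to apply.

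To shorten the powers of $f$, we store them in a single generator and recover them with a commutator. This technique goes back, for diffeomorphisms, to \cite{CF,avila}, and a version of it appears in \cite{navas}. We write $[g,h]:=ghg^{-1}h^{-1}$.

\step{A model flow.} As in \cite{navas}, we start by flattening the affine action on the line (compare \cite{tsuboi}). Let $\theta:\,]\!-\!1,1[\,\to\R$ be an odd increasing $C^\infty$ diffeomorphism such that $\theta(x)=x$ on $[-1/2,1/2]$ and $\theta(x)=e^{1/(1-x)}$ near $1$. The vector field $Y:=1/D\theta$, extended by zero, is $C^\infty$ on $\R$. Its flow $\varphi^t$ equals $\theta^{-1}(\theta+t)$ on $]\!-\!1,1[$.

The map $A:=\theta^{-1}(2\theta)$ is M\"obius near both endpoints. For instance, $1/(1-A(x))=1/(1-x)+\log2$ near $1$. It therefore extends to a $C^\infty$ diffeomorphism of $\R$ supported in $[-2,2]$, and
\begin{equation}\label{BS}
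A\varphi^tA^{-1}=\varphi^{2t}.
\end{equation}
For a compact interval $J$, we denote by $\varphi_J^t$ and $A_J$ the conjugates of $\varphi^t$ and $A$ by the increasing affine map that sends $[-1,1]$ onto $J$.

\head{Lemma 2.} {\em Let $\rho\ge1$. Let $J_i\subset\,]0,1[$ be compact intervals with disjoint interiors such that $\max J_i\to0$, and let $t_i\in[-1,1]$ be such that $\varepsilon_i:=|t_i|\,|J_i|^{1-\rho}\to0$. Then $F:=\prod_i\varphi_{J_i}^{t_i}$ is a $C^\rho$ diffeomorphism of $[0,1]$. It is $C^\infty$ on $]0,1]$, its $\lfloor\rho\rfloor$-jet at $0$ is that of the identity, and}
$$\|F-\id\|_{C^\rho}\le C_\rho\sup_i\varepsilon_i.$$

\noindent{\bf Proof.} For $|t|\le1$, each derivative of $\varphi^t-\id$ is uniformly $O(|t|)$. By scaling, the functions $v_i:=\varphi_{J_i}^{t_i}-\id$ satisfy
$$|D^lv_i|\le C_l\,|t_i|\,|J_i|^{1-l}\qquad(l\geq0).$$
For $l=\lfloor\rho\rfloor$ and $x,y\in J_i$, this gives
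$$|D^lv_i(x)-D^lv_i(y)|\le C_{l+1}|t_i|\,|J_i|^{-l}|x-y|\le C_{l+1}\,\varepsilon_i\,|x-y|^{\rho-l}.$$
All derivatives of $v_i$ vanish outside the interior of $J_i$. Hence $\|v_i\|_{C^\rho}=O(\varepsilon_i)$, and the $C^\rho$ norm of any finite sum of distinct $v_i$'s is at most a fixed multiple of the largest $\varepsilon_i$ involved. So the series $F-\id=\sum v_i$ converges in $C^\rho$, with the stated bound and jet. The sum is locally finite on $]0,1]$, and $DF>0$ everywhere. \finish

\step{Four smooth generators.} For integers $a\ge2$ and $b\ge a+2$, let
$$J(a,b):=[2^{-a}-2^{-b},\,2^{-a}+2^{-b}],\qquad S(a):=J(a,a+2).$$
The intervals $S(a)$ are pairwise disjoint, and $J(a,b)\subset S(a)$. Put $\varphi_*:=\varphi^1_{S(2)}$ and $A_*:=A_{S(2)}$. Choose $C^\infty$ diffeomorphisms $\lambda,\mu$ of $[0,1]$ such that
$$\lambda(x)=\frac x2\ \mbox{ on }[0,1/2],\qquad \mu(x)=\frac14+\frac12\Big(x-\frac14\Big)\ \mbox{ on }S(2).$$
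For all integers $n\ge1$ and $c\ge0$, the map $\varphi_{J(a,b)}^{n2^{-c}}$ is a word in these four elements, with
\begin{equation}\label{bump}
\big\|\varphi_{J(a,b)}^{n2^{-c}}\big\|\le 2b+2c+3\log_2n+1.
\end{equation}
Indeed, $w:=\lambda^{a-2}\mu^{b-a-2}$ sends $S(2)$ affinely onto $J(a,b)$. So, by (\ref{BS}), the map in question equals $wA_*^{-c}\varphi_*^nA_*^cw^{-1}$. Moreover, if
\begin{equation}\label{binary}
n=\sum_{j=0}^Ne_j2^j,\qquad e_j\in\{0,1\},\qquad N=\lfloor\log_2n\rfloor,
\end{equation}
then $\varphi_*^n=\varphi_*^{e_0}A_*\varphi_*^{e_1}A_*\cdots A_*\varphi_*^{e_N}A_*^{-N}$, a word of length at most $3N+1$.

\step{Choosing the scales.} Fix an integer $q\ge1/(s-1)$ and any sequence of integers $(j_k)_{k\geq1}$ with $j_1\ge4$ and $j_{k+1}\ge4j_k$. Define
$$a_k:=2qj_k,\qquad b_k:=\lceil sa_k\rceil-k,\qquad c_k:=\lceil(s-1)b_k+\log_2k\rceil,$$
$$x_k:=2^{-a_k},\qquad\delta_k:=2^{-b_k},\qquad t_k:=2^{-c_k}.$$
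Then $b_k=O(a_k)$, $c_k=O(a_k)$, and
\begin{equation}\label{scales}
2^{k-1}x_k^s\le\delta_k\le2^kx_k^s,\qquad\frac{\delta_k^{s-1}}{2k}\le t_k\le\frac{\delta_k^{s-1}}{k}.
\end{equation}
Since $j_k\ge4^k$, we have $b_k-a_k\ge2j_k-k\ge7$, and also
\begin{equation}\label{thin}
\delta_k/x_k^r\longrightarrow0\qquad\mbox{for every }r<s.
\end{equation}

\step{Building $f$ and the displacing map $h$.} Consider the intervals
$$S_k:=S(a_k),\qquad I_k:=J(a_k,b_k)=[x_k-\delta_k,x_k+\delta_k],\qquad I_k':=I_k+4\delta_k.$$
As $\delta_k\le x_k/128$, both $I_k$ and $I_k'$ lie in $[7x_k/8,9x_k/8]$. There, the flow $\varphi^t_{S_k}$ has constant speed $x_k/4$. Let $\tau_k:=16\delta_k/x_k=2^{-(b_k-a_k-4)}$, and set
$$u_k:=\varphi_{I_k}^{t_k},\qquad h_k:=\varphi_{S_k}^{\tau_k},\qquad f_k:=\varphi_{I_k}^{t_k}\,\varphi_{I_k'}^{-t_k}.$$
On $I_k$, the map $h_k$ is the translation by $4\delta_k$. Since $I_k$ and $I_k'$ are disjoint, it follows that
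\begin{equation}\label{comm}
f_k^n=[u_k^n,h_k]\qquad\mbox{for all }n.
\end{equation}
Finally, let
$$f:=\prod_{k\ge1}f_k,\qquad h:=\prod_{k\ge1}h_k.$$
Since $t_k\delta_k^{1-s}\le1/k$, Lemma 2 shows that $f$ is a $C^s$ diffeomorphism, smooth on $]0,1]$, whose germ belongs to $K$. Since $\tau_kx_k^{1-r}=16\,\delta_k/x_k^r$, the same lemma and (\ref{thin}) show that $h$ is $C^r$ for every $1\le r<s$.

\step{Checking that $f$ is $C^s$-undistorted.} The function $Y$ is not a polynomial on $]\!-\!1,1[$, so $D^mY(p)\ne0$ at some point $p$ of this interval. Let $p_k:=x_k+p\,\delta_k\in I_k$, so that $p_k/x_k\to1$. Since $t_k\to0$,
$$D^m(f-\id)(p_k)=\delta_k^{1-m}D^m(\varphi^{t_k}-\id)(p)=\delta_k^{1-m}\,t_k\,\big(D^mY(p)+o(1)\big).$$
By (\ref{scales}),
$$\delta_k^{1-m}\,t_k\ge\frac{\delta_k^\alpha}{2k}\ge\frac{2^{\alpha(k-1)}}{2k}\,x_k^{\alpha s}.$$
This gives condition (i) of Proposition 1.

Next, $x_{k+1}/x_k\to0$. So, given $C>1$, for large $k$ the interval $[p_k/C,Cp_k]$ meets no $S_l$ with $l\ne k$. Moreover, the support of $f_k$ lies within distance $6\delta_k$ of $p_k$, and $\delta_k=o(p_k^m)$ by (\ref{thin}), because $m<s$. This gives condition (ii). Hence $f$ is $C^s$-undistorted.

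\step{A generator that stores the powers.} We put magnified copies of $u_k,u_k^2,\dots,u_k^{2^{j_k}}$ between $x_k$ and $\sqrt{x_k}$ (roughly speaking), by letting
$$g:=\prod_{k\ge1}\ \prod_{i=0}^{j_k}\ \varphi_{J(a_k-qi,\,b_k-qi)}^{\,2^it_k}.$$
The integers $a_k-qi$ lie in $[a_k/2,a_k]$, and $a_{k+1}\ge4a_k$. They are therefore pairwise distinct and at least $4$, so the factors have disjoint supports contained in $]0,1/2[$. Since $q(s-1)\ge1$,
$$2^it_k\,(2^{qi}\delta_k)^{1-s}\le t_k\,\delta_k^{1-s}\le1/k.$$
In particular, $2^it_k\le1$, and Lemma 2 shows that $g$ is a $C^s$ diffeomorphism. From now on, word-lengths refer to the six generators of
$$\Gamma:=\langle\varphi_*,A_*,\lambda,\mu,g,h\rangle\ \subset\bigcap_{1\le r<s}\Diff^r_+([0,1]).$$

\step{On the conjugates of $g$.} For $j\ge0$, let $g_j:=\lambda^{qj}g\lambda^{-qj}$. As $\lambda$ is linear on $[0,1/2]$,
$$g_j=\prod_{l\ge1}\ \prod_{i=0}^{j_l}\ \varphi_{J(a_l+q(j-i),\,b_l+q(j-i))}^{\,2^it_l}.$$
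The factor of index $(l,i)$ is supported in $S(a_l+q(j-i))$, so $g_j$ preserves every $S(a)$. We claim that
\begin{equation}\label{retrieve}
g_j=u_k^{2^j}\ \mbox{ on }S_k\qquad\mbox{whenever }j\le j_k.
\end{equation}
Indeed, the factors that act on $S_k$ are those with $a_l+q(j-i)=a_k$. If $l>k$, the left-hand side of this equation is at least $a_l/2\ge2a_k$. If $l<k$, it is at most $a_k/4+a_k/2$. Thus $l=k$ and $i=j$, and the corresponding factor is $u_k^{2^j}$.

\step{Recovering the powers of $f$.} Write $n\ge1$ as in (\ref{binary}), and let
$$W_n:=g_0^{e_0}g_1^{e_1}\cdots g_N^{e_N}=g^{e_0}\lambda^qg^{e_1}\lambda^q\cdots\lambda^qg^{e_N}\lambda^{-qN}.$$
Then $\|W_n\|\le(2q+1)N+1$. Let $\nu=\nu(n)$ be the number of indices $k$ with $j_k<N$. By (\ref{retrieve}), $W_n$ coincides with $u_k^n$ on $S_k$ for every $k>\nu$.

We have no such control on $S_1,\dots,S_\nu$, so we remove these intervals from the support of $h$ by setting
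$$\hat h_\nu:=(h_1\cdots h_\nu)^{-1}h=\prod_{k>\nu}h_k.$$
The conjugate $W_n\hat h_\nu W_n^{-1}$ depends only on the restriction of $W_n$ to $\bigcup_{k>\nu}S_k$, so it equals $\prod_{k>\nu}u_k^nh_ku_k^{-n}$. By (\ref{comm}), we get $[W_n,\hat h_\nu]=\prod_{k>\nu}f_k^n$, and therefore
\begin{equation}\label{formula}
f^n=[u_1^n,h_1]\cdots[u_\nu^n,h_\nu]\cdot[W_n,\hat h_\nu].
\end{equation}
For $n=1$ this reads $f=[g,h]$. In particular, $f\in\Gamma$.

\step{The word-length estimate.} Let $n\ge2$. For $k\le\nu$ we have $a_k<2qN$, so $b_k$ and $c_k$ are $O(N)$. By (\ref{bump}), $\|u_k^n\|$ and $\|h_k\|$ are $O(N)$, with constants that depend only on $s$ and $q$. Hence $\|\hat h_\nu\|=O(1+\nu N)$, and (\ref{formula}) yields
$$\|f^n\|=O\big((1+\nu(n))\log n\big).$$
Since $j_k\ge4^k$, we have $\nu(n)\le\log_4N$. Thus $\|f^n\|=o(n)$, and $f$ is distorted in $\Gamma$. This completes the proof of the Main Theorem. \finish

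\head{Remark.} Given a sequence $\kappa_n\to\infty$, choose $j_k$ so large that $\kappa_n\ge k$ for all $n\ge2^{j_k}$. Then $\nu(n)\le\kappa_n$ for large $n$, so $\|f^n\|=O(\kappa_n\log n)$.

\section{No exponential distortion with infinitely many bumps}

For any nontrivial $C^1$ diffeomorphism of the interval, the word-length of the $n$-th power is at least of order $\log n$ along a subsequence. This is deduced in \cite[\S 3]{navas} from an observation of Polterovich and Sodin \cite{PS}. Applying that observation to many bumps at once shows that the preceding remark is optimal for our examples.

\head{Proposition 3.} {\em Let $r>1$, and let $F\in\Diff^r_+([0,1])$ be such that the complement of its fixed set has infinitely many components. In every finitely generated subgroup of $\Diff^r_+([0,1])$ containing $F$,}
$$\limsup_{n\to\infty}\frac{\|F^n\|}{\log n}=\infty.$$

\noindent{\bf Proof.} Let $\beta:=\min\{r-1,1\}$. For $\gamma\in\Diff^r_+([0,1])$, set
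$$L(\gamma):=\sup\Big(\sum_i\big|\log D\gamma(y_i)-\log D\gamma(y_i')\big|^{1/\beta}\Big)^{\beta},$$
where the supremum is over the finite families of pairs $y_i,y_i'$ bounding intervals with disjoint interiors. This is finite because $\log D\gamma$ is $\beta$-H\"older. It is subadditive by the chain rule and Minkowski's inequality. So $L(F^n)\le C\|F^n\|$, where $C$ depends only on the generators.

Take $k$ components $U_1,\dots,U_k$ of the complement of the fixed set, and a fundamental domain $\Delta_i\subset U_i$ for each. Since $\sum_n\sum_i|F^n(\Delta_i)|\le1$, there are infinitely many $n$ such that $|F^n(\Delta_i)|\le1/n$ for all $i$. For these $n$, the mean value theorem gives points $y_i,y_i'\in U_i$ with $DF^n(y_i)\le1/(n|\Delta_i|)$ and $DF^n(y_i')=1$. Hence
$$L(F^n)\ge k^\beta\big(\log n+\log\min_i|\Delta_i|\big).$$
The upper limit is thus at least $k^\beta/C$, and $k$ is arbitrary. \finish

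\section{A remark on almost reducibility}

The length functions of \S 1 depend on the finitely generated subgroup and on the choice of a linear form. They cannot be replaced by a continuous length function on $\Diff^s_+([0,1])$, because $f$ is {\em almost reducible}: it has conjugates arbitrarily close to the identity. The same holds for its powers.

\head{Proposition 4.} {\em Let $f$ be the diffeomorphism of \S 2. Every power $f^n$ has $C^\infty$ conjugates arbitrarily close to the identity in the $C^s$ norm. Consequently, if $L:\Diff^s_+([0,1])\to[0,\infty[$ is subadditive and bounded on a neighborhood of the identity, then $L(f^n)/n\to0$.}

\head{Proof.} For $N\geq1$, let $\psi_N:=\prod_{k\le N}A_{I_k}^{-N}A_{I_k'}^{-N}$. This is a $C^\infty$ diffeomorphism. Its factors are supported in the intervals $[x_k-2\delta_k,x_k+2\delta_k]$ and $[x_k+2\delta_k,x_k+6\delta_k]$, which have disjoint interiors. By (\ref{BS}), conjugating $f$ by $\psi_N$ replaces $t_k$ by $2^{-N}t_k$ for $k\le N$ and changes nothing else. For $N\ge n$, Lemma 2 and (\ref{scales}) then give
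$$\|\psi_Nf^n\psi_N^{-1}-\id\|_{C^s}\le C_s\,n/N,$$
which proves the first assertion.

The limit $L_\infty(\gamma):=\lim_nL(\gamma^n)/n$ is invariant under conjugacy, is at most $L(\gamma)$, and satisfies $L_\infty(\gamma^n)=nL_\infty(\gamma)$. If $L\le B$ near the identity, we get $nL_\infty(f)\le B$ for all $n$. Hence $L_\infty(f)=0$. \finish

\bigskip

Let $s\ge2$ be an integer. Taking $L=\mathrm{var}(\log D(\cdot))$, we see that $f$ has zero asymptotic variation, although it is $C^s$-undistorted. This is the negative answer to \cite[Question 2]{EN24} announced in the introduction. Taking for $L$ the word-length with respect to a neighborhood of the identity, we see that $f$ is distorted in Rosendal's topological sense \cite{rosendal,cohen}. So the two notions of distortion differ on $\Diff^s_+([0,1])$. Finally, the implication from almost reducibility to distortion, proved in \cite{EM} for $\Diff^\infty_c(\R)$ and $\Diff^\infty_+(\mathrm{S}^1)$, fails for $\Diff^s_+([0,1])$.

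The argument of \S 1 uses in an essential way that all generators fix the origin. It does not apply to the circle or the line, and our results do not decide the Question there.

\section{Appendix: A lemma on modules over solvable groups}

The following is a standard consequence of the Ore condition for group rings, for which see \cite[Proposition 2.5]{COT}. We recall the argument, including Tamari's proof of that condition \cite{tamari}.

\head{Lemma.} {\em Let $H$ be a group having a finite normal series with torsion-free abelian quotients, and let $\Lambda=\mathbb{Q}[H]$. Let $E$ be a finitely generated left $\Lambda$-module, and let $v\in E$ satisfy $\xi v\ne0$ for all nonzero $\xi\in\Lambda$. Then there is a $\Lambda$-linear map $T:E\to\Lambda$ with $T(v)\ne0$.}

\head{Proof.} The group $H$ is left-orderable, being an iterated extension of orderable groups. Hence $\Lambda$ has no zero divisors. The group $H$ is also solvable, hence amenable. So, given nonzero $\xi_1,\xi_2\in\Lambda$ with supports in a finite set $X\subset H$, there is a finite set $F\subset H$ with $|XF|<2|F|$. The linear map
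$$\mathbb{Q}^F\oplus\mathbb{Q}^F\to\mathbb{Q}^{XF},\qquad(\chi_1,\chi_2)\mapsto\xi_1\chi_1-\xi_2\chi_2$$
then has a nontrivial kernel. Therefore $\xi_1$ and $\xi_2$ have a nonzero common right multiple. Using the anti-automorphism of $\Lambda$ induced by inversion, we see that any two nonzero elements also have a nonzero common left multiple.

By Ore's theorem (see \cite[\S 10]{lam}), $\Lambda$ embeds in a division ring $\mathbb{D}$ with the following two properties:

\smallskip
\noindent -- for any finitely many $d_i\in\mathbb{D}$, there is a nonzero $\chi\in\Lambda$ such that all the $d_i\chi$ lie in $\Lambda$;

\smallskip
\noindent -- for any left $\Lambda$-module $E$, the kernel of $E\to\mathbb{D}\otimes_\Lambda E$ consists of the elements annihilated by some nonzero element of $\Lambda$.

\smallskip
By the second property, $1\otimes v\ne0$. Choose a left $\mathbb{D}$-linear form $T_0$ on $\mathbb{D}\otimes_\Lambda E$ with $T_0(1\otimes v)=1$. If $w_1,\dots,w_l$ generate $E$, the first property gives a nonzero $\chi\in\Lambda$ such that $T_0(1\otimes w_i)\chi\in\Lambda$ for all $i$. The map $T(w):=T_0(1\otimes w)\chi$ is left $\Lambda$-linear, takes its values in $\Lambda$, and sends $v$ to $\chi\neq0$. \finish

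\end{document}
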